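# Locally compact right-angled Artin groups via an amalgam and a depth function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Castellano, Marchionna, Nucinkis and Santos Rego on topological right-angled Artin groups, and of the general results from which they derive it. The groups in the main theorem are amalgams $U*_O(O\times A_\Gamma)$, and their properties can be read off the Bass–Serre tree. For the groups defined by a self-embedding of $U$, a depth function builds the Salvetti-type complex from the classical one by attaching cones. This also determines its exact connectivity, which was left open.

## 1. Introduction

### The objects

Let $\Gamma$ be a finite simplicial graph with vertex set $S\neq\emptyset$, flag complex $L$ and right-angled Artin group $A$. For a clique $J\subseteq S$, possibly empty, put $t_J=\prod_{s\in J}s\in A$. Let $U$ be a Hausdorff topological group, $O\le U$ an open subgroup, and $\varphi\colon O\to U$ a continuous open monomorphism. The *topological RAAG* of [CMNS] is
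$$G=\langle\, U,A \mid s\omega s^{-1}=\varphi(\omega)\ \ (s\in S,\ \omega\in O)\,\rangle .$$

Sending every $s\in S$ to the stable letter maps $G$ onto the HNN extension $U*_\varphi$, so $U$ embeds in $G$. Conjugation by each generator restricts to a topological isomorphism between open subgroups of $U$. Hence $G$ has a unique group topology with $U$ as an open subgroup. Killing $U$ gives a retraction $\pi\colon G\to A$, so $A$ embeds in $G$ and $A\cap U=1$.

The *generalised universal Salvetti complex* $Y$ has vertex set $G/U$. It has one Euclidean unit cube for each set of vertices of the form
$$gQ_T=\{g\,t_JU: J\subseteq T\}\qquad(g\in G,\ T\text{ a clique}).$$

We write LC for locally compact and TDLC for totally disconnected LC. The symbol $P_n$ stands for either $\mathrm F_n$ or $\mathrm{FP}_n(R)$, where $R$ is a non-zero commutative unital ring. For LC groups these properties are also written $\mathrm C_n$ and $\mathrm{CP}_n(R)$.

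### The results

We letter the theorems in the introduction of [CMNS] from A to F, in order. The main one is the following.

**Theorem 1** (Theorem A). *Let $U$ be a non-discrete TDLC group. Choose a proper compact open subgroup $O$, which exists by van Dantzig's theorem, and let $\varphi$ be the inclusion.*

1. *$G$ is non-discrete and TDLC. It acts cocompactly by cubical isometries on $Y$, which is a finite-dimensional CAT(0) cube complex.*
2. *$A$ is a discrete subgroup and $U$ an open subgroup of $G$.*
3. *$O$ is an edge stabiliser. If $\mathcal R\ni1$ is a set of representatives for $O\backslash U$, every element of $G$ is uniquely $\omega x_1\cdots x_k$, with $\omega\in O$ and the $x_i$ taken alternately from $\mathcal R\setminus\{1\}$ and $A\setminus\{1\}$.*
4. *$G$ has $P_n$ if and only if $U$ does.*
5. *If $U$ is profinite, then $Y$ is locally finite, the action is geometric, $G$ has type $\mathrm F_\infty$, and $Y^{(1)}$ is a Cayley–Abels graph. Moreover $Y$ is a model of minimal dimension for $\underline EG$, and $\operatorname{cd}_{\mathbb Q}G=\operatorname{cd}_{\mathbb Q}A=\dim Y$.*
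6. *If $A$ is one-ended, that is, if $\Gamma$ is connected with at least two vertices, then $G$ has no lattice isomorphic to $A$ and is not quasi-isometric to $A$.*

We also prove the general statements behind it.

**Theorem 2** (Theorems C and E). *For every $\varphi$, the complex $Y$ is a complete geodesic space.*

- (a) *If $\varphi(O)=O$, then $Y$ is a CAT(0) cube complex.*
- (b) *Suppose $\varphi(O)=O$ and $U$ is LC. Let $\mathcal F\ni U$ be a family of closed subgroups of $G$, closed under conjugation and finite intersection. If each member of $\mathcal F$ has a finite-index subgroup in a conjugate of $U$, then $Y$ is a model for $E_{\mathcal F}G$.*
- (c) *If $\Gamma$ has an edge, then $Y$ is uniquely geodesic if and only if $\varphi(O)=O$.*
- (d) *If $\Gamma$ is connected and $O=U\ne\varphi(U)$, then $Y$ is simply connected and, for each $i\ge1$,*
$$H_i(Y)=0\iff\widetilde H_{i-1}(L)=0 .$$
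*So the homotopical and homological connectivities of $Y$ both equal $\operatorname{conn}_h(L)+1$, where $\operatorname{conn}_h$ is integral homological connectivity. In particular, $Y$ is contractible exactly when $L$ is acyclic.*

**Theorem 3** (Theorem D). *Let $U$ be LC and $n\geq1$.*

- (a) *Suppose $\varphi(O)=O$. If $U$ has $P_n$ and $O$ has $P_{n-1}$, then $G$ has $P_n$. If $G$ and $O$ have $P_n$, then so does $U$.*
- (b) *Suppose $\Gamma$ is connected, $O=U\neq\varphi(U)$ and $n\le\operatorname{conn}_h(L)+2$. If $U$ has $P_n$, then so does $G$.*

Section 7 proves Theorem F, on Bieri–Stallings groups. Theorem B lists point-set properties for arbitrary presentations; it is neither used nor reproved here.

### Previous work and what is new

The only earlier proofs I know are those of [CMNS]. For $\varphi(O)=O$, they construct a normal form by hand, cover $Y$ by apartments and classify the intersections of apartments. They then show that the nerve is the clique complex of a chordal graph and apply the nerve theorem. Their proof of Theorem 1(6) uses a theorem of Caprace and De Medts on lattice envelopes. For $O=U$, they combine the nerve theorem with Bestvina and Brady's computation of the homotopy types of sublevel sets. Two observations replace all of this.

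- If $\varphi(O)=O$, then $G=U*_O(O\rtimes A)$. The complete proof of Theorem 1 from this is in Sections 3 and 4.
- If $O=U$ and $\Gamma$ is connected, each vertex of $Y$ has a depth. Adding the vertices in order of depth attaches cones on $L$ to a contractible complex (Section 5).

The shorter proofs also give more.

- In Theorem 2(d), [CMNS] proves the lower bound on connectivity, and its §5.4 leaves equality open.
- Theorem 1(6) needs no irreducibility of $\Gamma$ and no further condition on $U$.
- Theorem 2(b) does not need $|U:O|<\infty$.
- Theorem 2(c) does not need $\Gamma$ connected or $\varphi(O)\subseteq O$.
- Theorem F does not need $U$ to be $\mathbb Q$-acyclic.

The maps from $G$ to $A$ and $U*_\varphi$, the use of Brown's criterion, the subgroup $N$ of Section 5 and the pair of squares in Section 6 already appear in [CMNS]. The filtration by cones follows the style of Bestvina–Brady Morse theory [BB].

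## 2. Preliminaries

We use no result of [CMNS]. Apart from basic Bass–Serre theory [Se] and algebraic topology, Theorems 1–3 use the following general facts.

**(F1)** A connected finite-dimensional cubed complex is a complete geodesic space. It is CAT(0) if and only if it is simply connected and its vertex links are flag complexes. A group of isometries of a complete CAT(0) space with a finite orbit has a non-empty convex fixed set [BH, I.7.50, II.5.4, II.5.20, II.2.8]. The metric and CW topologies have the same homotopy type [Do].

**(F2)** The universal cover $X$ of the classical Salvetti complex of $A$ is a CAT(0) cube complex [CD, Theorem 3.1.1].

**(F3)** *Brown's criterion* [Br; CC, Propositions 3.13 and 4.5, Theorem 4.9]. Let an LC group act on an $(n-1)$-connected CW complex with finitely many orbits of cells. Suppose each cell stabiliser is open and fixes its cell pointwise, and that stabilisers of $k$-cells have $P_{n-k}$ for $k\le n$. Then the group has $P_n$.

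**(F4)** Among TDLC groups, compact groups have $P_n$, and $P_n$ passes to extensions and retracts [CC, Theorem 3.20, Corollary 5.6].

**(F5)** Among TDLC groups, $\operatorname{cd}_{\mathbb Q}$ does not increase on passing to a closed subgroup [CW, Proposition 3.7(c)]. It is at most the dimension of any contractible $G$-CW complex with compact open stabilisers [CC, Fact 2.7].

**(F6)** Let $G=U*_OB$ be an amalgam of LC groups over an open subgroup. If $G$ and $O$ have $P_n$, then so does $U$ [BG, Theorem 1.3].

Fact (F6) is needed only for the last sentence of Theorem 3(a). Its homological case is stated in [BG] over $\mathbb Z$. Over any $R$ it follows in the same way, by applying [CC, Corollaries 3.12 and 3.18] to
$$0\to R[G/O]\to R[G/U]\oplus R[G/B]\to R\to0 .$$
The sources state (F3) and (F6) for TDLC groups. For LC groups, divide out the identity component. It lies in every open subgroup, and dividing by it does not affect $P_n$ [ChW, Theorems A and 6.3].

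### First properties of $Y$

The cubes $aQ_T$ with $a\in A$ form a copy of $X$ in $Y$, and $Y=GX$. There is one orbit of cubes for each clique. Since $U$ and $S$ generate $G$, the complex $Y$ is connected. It is therefore complete and geodesic by (F1).

Composing $\pi$ with the abelianisation $A\to\mathbb Z^S$ and extending affinely gives a map
$$p\colon Y\to\mathbb R^S .$$
It sends each cube isometrically onto a unit cube, so it is 1-Lipschitz. It is equivariant for an action of $G$ by translations. Hence an element of $G$ that preserves a cube fixes it pointwise.

## 3. The case $\varphi(O)=O$

Assume $\varphi(O)=O$. Let $B=O\rtimes A$, with every $s\in S$ acting by $\varphi$. The presentation of $G$ says exactly that
$$G=U*_OB. \tag{1}$$
Let $\mathcal T$ be the Bass–Serre tree. Its vertex set is $G/U\sqcup G/B$, and its edge $gO$ joins $gU$ to $gB$.

**Proposition 4.** *The complex $Y$ is obtained from $\mathcal T$ by replacing the star of each vertex $gB$ with the copy $gX$ of $X$. Each vertex of $Y$ lies in $|U:O|$ copies. Vertex stabilisers in $Y$ are conjugate to $U$, and all other cube stabilisers are conjugate to $O$.*

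*Proof.* Since $B=AO$, the neighbours of $B$ in $\mathcal T$ are the cosets $aU$ with $a\in A$. These are the vertices of $X$. The group $O$ fixes all of them, because $A$ normalises $O$. So $B$ preserves $X$.

Thus $gX$ depends only on $gB$, and its vertices are the neighbours of $gB$. Two vertices of a tree have at most one common neighbour, so distinct copies share at most a vertex. As $Y=GX$, this proves the first claim. The second holds because $gU$ has valency $|U:O|$ in $\mathcal T$.

The vertex $gU$ has stabiliser $gUg^{-1}$. An element fixing two vertices $aU\ne a'U$ of $X$ fixes their common neighbour $B$. It therefore fixes the edge $aO$, and so lies in $aOa^{-1}=O$. Conversely, $O$ fixes $X$ pointwise. ∎

*Proof of Theorem 2(a).* By Proposition 4, $Y$ is a tree of copies of $X$ glued at single vertices. So it is a simply connected cube complex, and each vertex link is a disjoint union of links of $X$. Apply (F1) and (F2). ∎

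*Proof of Theorem 2(b).* We must check that cell stabilisers lie in $\mathcal F$ and that $Y^H$ is contractible for $H\in\mathcal F$ [Lü, Theorem 1.9]. Cell stabilisers are finite intersections of conjugates of $U$, so they lie in $\mathcal F$. By hypothesis each $H\in\mathcal F$ has a finite orbit of vertices. So $Y^H$ is non-empty and convex by (F1), hence contractible. ∎

## 4. Proof of Theorem 1

Here $B=O\times A$ and $G=U*_O(O\times A)$.

**(1), (2).** These follow from Theorem 2(a) and Section 2, since $U$ is open in $G$ and $A\cap U=1$.

**(3).** The edge stabilisers are given by Proposition 4. The rest is the normal form theorem for amalgams [Se, I.1.2], with the transversals $\mathcal R$ for $O\backslash U$ and $A$ for $O\backslash B$. The letters from $A$ may then be written in any normal form for $A$.

**(4).** If $U$ has $P_n$, apply (F3) to $Y$, whose cell stabilisers are compact or conjugate to $U$. Conversely, killing $A$ retracts $G$ onto $U$, so (F4) applies.

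**(5).** Now $|U:O|$ is finite, so $Y$ is locally finite by Proposition 4. The action is cocompact and vertex-transitive, with compact open stabilisers. Hence it is geometric, and $Y^{(1)}$ is a Cayley–Abels graph. Type $\mathrm F_\infty$ follows from (4). Every compact subgroup of $G$ meets $U$ in a subgroup of finite index, so $Y$ is a model for $\underline EG$ by Theorem 2(b).

Let $m=\dim Y$, the largest size of a clique. Then $\mathbb Z^m\le A$, and (F5) gives
$$m=\operatorname{cd}_{\mathbb Q}\mathbb Z^m\le\operatorname{cd}_{\mathbb Q}A\le\operatorname{cd}_{\mathbb Q}G\le m .$$

Suppose some model for $\underline EG$ had dimension less than $m$. The identity of $Y$ factors through that model up to $G$-homotopy. By equivariant cellular approximation, it is then $G$-homotopic to a map into $Y^{(m-1)}$. This is impossible, because $Y/\mathbb Z^m$ is a $K(\mathbb Z^m,1)$ and so has $H_m\neq0$.

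**(6).** Fix $u\in U\setminus O$. As $a$ ranges over $A$, the vertices $aU$ of $\mathcal T$ are distinct, and so are their neighbours $auB\neq B$. Thus $U$ and $B$ have infinite index in $G$.

Let $\Lambda\cong A$ be a discrete subgroup of $G$. It is torsion-free, so it meets the compact edge stabilisers of $\mathcal T$ trivially. A finitely generated one-ended group does not split over the trivial group, so $\Lambda$ fixes a vertex of $\mathcal T$. Hence $\Lambda$ lies in an open subgroup $H$ of infinite index. An invariant probability measure on $G/\Lambda$ would push forward to one on the infinite discrete set $G/H$, which is impossible. So $\Lambda$ is not a lattice.

For $G$ to be quasi-isometric to $A$ it must be compactly generated, so assume that it is. Then its quotient $U$ is compactly generated too. Hence $G$ has a compact generating set $K\subseteq U\cup B$ with $K=K^{-1}=OKO$. Joining $gO$ to $gkO$ for $k\in K\setminus O$ gives a Cayley–Abels graph $\Delta$, which is locally finite and quasi-isometric to $G$.

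The vertices of $\Delta$ are the edges of $\mathcal T$, and adjacent ones share an endpoint in $\mathcal T$. The infinite sets $\{aO:1\ne a\in A\}$ and $\{uaO:1\ne a\in A\}$ lie on opposite sides of the edge $O$ of $\mathcal T$. So deleting the single vertex $O$ from $\Delta$ separates them. Thus $G$ has at least two ends, while $A$ has one. ∎

## 5. The case $O=U$: proof of Theorem 2(d)

Assume that $\Gamma$ is connected and $O=U\neq\varphi(U)$.

**Step 1: depth.** For adjacent $s,t\in S$, $u\in U$ and $k\geq0$,
$$s^{-k}us^k=(st)^{-k}\varphi^k(u)(st)^k=t^{-k}ut^k .$$
Since $\Gamma$ is connected, $s^{-k}us^k$ is independent of $s\in S$. So the increasing union $N=\bigcup_{k\ge0}s^{-k}Us^k$ is independent of $s$. Conjugation by every $s$ induces the same automorphism of $N$, namely
$$\alpha(s^{-k}us^k)=s^{-k}\varphi(u)s^k .$$
Hence $N$ is normal and $G=AN$. Also $A\cap N=1$, since $\pi(N)=1$.

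Each vertex is therefore $v=anU$ for a unique $a\in A$ and a unique $nU\in N/U$. Define its *depth* by
$$d(v)=\min\{k\ge0:\alpha^k(n)\in U\}.$$
This is well defined because $\alpha(U)\subseteq U$. The vertices of depth $0$ are those of $X$.

**Step 2: the cubes below a vertex.** For a vertex $v=gU$ and a clique $J$, put $v_J=g\,t_J^{-1}U$. For $n\in N$ we have $n\,t_J^{-1}=t_J^{-1}\alpha^{|J|}(n)$. Taking $n\in U$ shows that $v_J$ does not depend on the choice of $g$. Taking $g=an$ shows that
$$d(v_J)=\max\{d(v)-|J|,\,0\}. \tag{2}$$

Write $[v,T]=\{v_J:J\subseteq T\}=g\,t_T^{-1}Q_T$. Every cube has this form. The pair $(v,T)$ is unique, since $v$ is the vertex where all coordinates of $p$ are largest and $T$ is the set of coordinates that vary. Call $v$ the *top* of the cube. The stabiliser of $[v,T]$ equals that of $v$.

Let $D_v$ be the union of the cubes with top $v$. The map $y\mapsto p(v)-p(y)$ identifies $D_v$ with
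$$\{x\in[0,1]^S:\text{the support of }x\text{ is a clique}\}.$$
This is a cone with apex $v$ and base $\{\max_sx_s=1\}$. Radial projection identifies the base with $L$. The base consists of the faces not containing $v$, and their tops are vertices $v_J$ with $J\neq\emptyset$.

**Step 3: attaching cones.** Let $Y_k$ be the union of the cubes whose top has depth at most $k$. Then $Y_0=X$ and $Y=\bigcup_kY_k$. If $d(v)=k\ge1$, then by (2) the cone $D_v$ meets $Y_{k-1}$ exactly in its base. Since each cube has only one top, different such cones meet only inside $Y_{k-1}$.

So $Y_k$ is obtained from $Y_{k-1}$ by coning off copies of $L$. Now $X$ is contractible and $L$ is connected. By van Kampen's theorem every $Y_k$ is simply connected, and hence so is $Y$. Moreover
$$H_i(Y_k,Y_{k-1})\cong\bigoplus_{d(v)=k}\widetilde H_{i-1}(L).$$
So $\widetilde H_{i-1}(L)=0$ implies $H_i(Y)=0$. This already proves the bound of [CMNS].

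**Step 4: the converse.** Order $S$. Let $C$ be the augmented simplicial chain complex of $L$, with a clique $T$ placed in degree $|T|$. The boundary maps of $C$ and of $Y$ are
$$\partial T=\sum_{s\in T}\pm\,(T\setminus s),\qquad \partial[v,T]=\sum_{s\in T}\pm\big([v,T\setminus s]-[v_{\{s\}},T\setminus s]\big),$$
with the same signs. Let $c(j,k)$ be the coefficient of $z^k$ in $z(1-z)^j$. Then $c(j,0)=0$, $c(j,1)=1$, and $c(j,k)=c(j-1,k)-c(j-1,k-1)$ for $j,k\ge1$. By (2), the formula
$$\theta[v,T]=c(|T|,d(v))\,T$$
therefore defines a chain map $\theta\colon C_*(Y,X)\to C$.

Choose $u\in U\setminus\varphi(U)$. The vertex $v=\alpha^{-1}(u)U$ has depth $1$, so $T\mapsto[v,T]$ is a chain map $C\to C_*(Y,X)$. It is a right inverse of $\theta$. Hence $\widetilde H_{i-1}(L)$ is a direct summand of $H_i(Y,X)\cong H_i(Y)$.

The remaining assertions follow from the Hurewicz and Whitehead theorems. ∎

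## 6. Geodesics and compactness properties

*Proof of Theorem 2(c).* If $\varphi(O)=O$, then $Y$ is CAT(0), hence uniquely geodesic. Suppose $\varphi(O)\neq O$, and let $s,t$ be adjacent. Replacing $(s,t,\varphi)$ by $(s^{-1},t^{-1},\varphi^{-1})$ if necessary, we may choose $u\in O\setminus\varphi(O)$.

The element $g=\varphi(u)=sus^{-1}=tut^{-1}$ fixes the vertices $U$, $sU$ and $tU$ of the square $Q=Q_{\{s,t\}}$. It sends the fourth vertex $stU$ to $sutU$. These two vertices differ, because $t^{-1}ut\notin U$ by Britton's lemma in $U*_\varphi$. So $Q\ne gQ$.

The diagonals of $Q$ and $gQ$ from $sU$ to $tU$ are distinct paths of length $\sqrt2=\|p(sU)-p(tU)\|$. Since $p$ is 1-Lipschitz, both are geodesics. ∎

*Proof of Theorem 3.* (a) For the first claim, apply (F3) to the contractible complex $Y$, using the stabilisers from Proposition 4. For the second, apply (F6) to the amalgam (1).

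(b) By Theorem 2(d), $Y$ is $(n-1)$-connected. By Step 2, every cube stabiliser is conjugate to $U$. Apply (F3). ∎

## 7. The Bieri–Stallings groups

Let $U$ be TDLC and $\varphi\colon U\to U$ a continuous open monomorphism. Put
$$H=\langle U,s,t\mid sus^{-1}=tut^{-1}=\varphi(u)\ \ (u\in U)\rangle .$$
Let $e\colon H\to\mathbb Z$ kill $U$ and send $s,t$ to $1$. For $h\in H^n$ write $e(h)=\sum_i e(h_i)$. The group $SB_n(\varphi)$ of [CMNS] is $F_\infty\rtimes H^n$, where $h$ shifts the free basis $(x_j)_{j\in\mathbb Z}$ of $F_\infty$ by $e(h)$.

**Theorem 5** (Theorem F). *Let $n\ge1$. If $U$ has $P_n$, then so does $SB_n(\varphi)$. The group $SB_n(\varphi)$ never has type $\mathrm{FP}_{n+1}(R)$.*

We use two further classical facts.

- The kernel of the map $F_2^{\,n+1}\to\mathbb Z$ sending every standard generator to $1$ is not $\mathrm{FP}_{n+1}(R)$. This is due to Stallings and Bieri; for general $R$ see [BB, Main Theorem].
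- If a Morse function on a contractible cube complex has $(n-1)$-connected ascending and descending links, then its level sets are $(n-1)$-connected [BB, Corollary 2.6].

*Proof.* Let $F=\langle s,t\rangle\le H$, a free group of rank two. Identify $F_\infty$ with $\ker(e|_F)$ by $x_j=t^jst^{-j-1}$. Then $(w,h)\mapsto(wt^{e(h)},h)$ identifies $SB_n(\varphi)$ with the kernel of
$$\chi\colon F\times H^n\to\mathbb Z,\qquad\chi(f,h)=e(h)-e(f).$$
Killing the copies of $U$ retracts this group onto the classical Stallings–Bieri kernel. By (F4), it is not $\mathrm{FP}_{n+1}(R)$.

The group $F\times H^n$ acts cocompactly on the product of the Cayley tree of $F$ and $n$ copies of the Bass–Serre tree of $H$. The map $\chi$ induces an equivariant Morse function on this product. In each tree, every vertex has both a higher and a lower neighbour. So the ascending and descending links are joins of $n+1$ non-empty discrete sets, and are $(n-1)$-connected.

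The zero level set is therefore $(n-1)$-connected. The group $\ker\chi$ acts on it with finitely many orbits of cells. Each cell stabiliser is a product of $n$ conjugates of $U$ or $\varphi(U)$, so it is isomorphic to $U^n$. Now (F4) and (F3) show that $\ker\chi$ has $P_n$. ∎
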